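\documentclass[aps,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tR}{\tau_\mathrm{RRKM}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Exact Decay of Ultracold Complexes into a Single Channel:\\ How Much Can the Dark Hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the statistical model of an ultracold collision complex with one open channel, including the scattering threshold and the switching of saturating trap light exactly. The resulting law for the population in the dark holds for any coupling strength and any ratio of temperature to level spacing. It contains the algebraic decay of Croft, Bohn, and Qu\'em\'ener as a limit. It also shows that, at a fixed density of states $\rho$, fluctuations of the resonances can only lower the time-averaged population. We then prove that the mean loss per dark interval of a chopped trap never exceeds $\rho k_BT$ plus explicit threshold terms, whatever the dark time and the distribution of widths. The coefficient of $\rho k_BT$ is sharp. This ceiling accommodates RbCs. For NaRb it requires that chopping at 1~kHz at least halve the mean loss, where experiment saw no reduction.
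\end{abstract}

\maketitle

\section{Introduction}

Ultracold bialkali molecules leave optical traps in pairs, even when no reaction is open to them. In the usual picture a pair forms a long-lived complex~\cite{mayle}, which the trap light then destroys~\cite{photo}. With a density of states $\rho$ and one open channel, Rice-Ramsperger-Kassel-Marcus (RRKM) theory gives the complex a lifetime
\begin{equation}\label{eq:rrkm}
\tR=2\pi\hbar\rho .
\end{equation}
The picture is tested by chopping the light. If the dark intervals outlast the complexes, the loss should fall. It does for RbCs~\cite{gregory20}. It does not for NaRb or NaK, whose inferred lifetimes lie far above Eq.~\eqref{eq:rrkm}~\cite{gersema,bause}.

Croft, Bohn, and Qu\'em\'ener~\cite{cbq} proposed that the single open channel is responsible. Its Porter-Thomas distribution of widths, with mean $\bar\Gamma$, favors narrow resonances and gives the slow decay
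\begin{equation}\label{eq:cbq}
P(t)=(1+2\bar\Gamma t/\hbar)^{-1/2}.
\end{equation}
This formula is for weak coupling. Other couplings were treated numerically, the threshold entered as a rescaling of each width, and the initial populations were postulated. The treatment also presumes many levels within $k_BT$, whereas NaRb has $\rho k_BT\approx0.2$.

Parts of the problem have been solved elsewhere. Far from a threshold, random-matrix decay is known at every coupling~\cite{dittes,savin}. Loss under steady light has been treated near threshold, where quantum reflection prolongs the life of the complex~\cite{lossy,bause}. Xu and Bohn sampled time delays numerically for dense and sparse spectra~\cite{xu}. Closest to the present work, J\'o\'zwiak and Karman solved the chopped trap numerically, modeling the complex as a single fixed delay~\cite{jk}. They reproduced the data for particular short-range phases.

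Here we treat fluctuating resonances, the threshold, and time-dependent light together. We first derive the exact law that replaces Eq.~\eqref{eq:cbq}. We next show that the fixed delay maximizes the time-averaged population among all spectra of the same density. We then prove a ceiling on the loss in the dark that no distribution of widths can exceed, and compare it with experiment. The physical reason for the ceiling is that a level which is slow to decay is equally slow to fill.

Throughout, the light is taken to be saturating, and nuclear spins enter only through $\rho$. As in Ref.~\cite{cbq}, the results are ensemble averages. Individual members of the ensemble are discussed in Sec.~\ref{sec:phase}.

\section{Method and Model}

\subsection{Optical model}

We set $\hbar=1$ in the derivations. The complex has levels $E_\mu$ with couplings $W_\mu$ to the open channel, and sticking coefficient $x=\pi^2\rho\langle W_\mu^2\rangle$. Its amplitudes obey
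\begin{align}
i\dot\psi_\mu&=[E_\mu-i\gamma(t)/2]\psi_\mu+W_\mu\phi,\nonumber\\
\phi&=\phi_\mathrm{inc}-i\pi g j,\qquad j=\textstyle\sum_\mu W_\mu\psi_\mu .\label{eq:model}
\end{align}
Here $\gamma$ is the photoexcitation rate, $\phi_\mathrm{inc}$ is the incident wave, and $g(E)=C^{-2}-i\tan\lambda$ contains the quantum defect parameters~\cite{unified}. A function of energy acts on a function of time by convolution. For $g=1$ and $\gamma=0$, this is the optical model of Ref.~\cite{cbq}.

Define the waves entering and leaving the complex,
\begin{equation}
a=\frac{x\phi+i\pi j}{\sqrt{2\pi x}},\qquad c=\frac{x\phi-i\pi j}{\sqrt{2\pi x}} .
\end{equation}
The population $N=\sum_\mu|\psi_\mu|^2$ then satisfies $\dot N=|a|^2-|c|^2-\gamma N$. In the dark, Eq.~\eqref{eq:model} becomes
\begin{align}
c&=Sa,& S&=\frac{x+iK}{x-iK},\\
a&=u+rc,& r&=\frac{xg-1}{xg+1},\label{eq:r}
\end{align}
where $K(E)=\pi\sum_\mu W_\mu^2/(E_\mu-E)$ and the source $u$ is the transmitted part of the incident wave. This is the standard reduction to ideal coupling~\cite{sfs}. The resonances reside in $S$, while the coupling strength and the threshold reside in $r$. Both functions are causal, with modulus at most one in the upper half plane. For a wide spectrum $K\to ix$ far from the real axis, so $S$ has no instantaneous part.

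We assume only two things about the ensemble.

(i) It is invariant under $S\to e^{i\theta}S$.

(ii) It is invariant under shifts of energy. The delay $\tau=d\arg S/dE$ then has mean $\tR$, since $\arg S$ advances by $2\pi$ per level.

The Gaussian orthogonal ensemble (GOE) has both properties, (i) being the theorem of Brouwer, Frahm, and Beenakker~\cite{bfb}. So does the fixed delay $S=e^{i\theta+iE\tR}$ with random $\theta$, which describes equally spaced levels. Any other spectrum of density $\rho$ acquires them when averaged over $\theta$ and over the position of the threshold.

\subsection{Threshold and thermal source}

A pair incident at energy $E$ enters the complex with probability $p(E)=1-|r(E)|^2$. This is the product $\bar p\,\epsilon$ of Ref.~\cite{cbq}, and it vanishes for $E<0$. A thermal gas supplies a source with power spectrum
\begin{equation}
U(E)=e^{-\beta E}p(E),\qquad \beta=1/k_BT .
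\end{equation}
All populations are thereby measured in units of the equilibrium occupation of a level at threshold. Under continuous light the loss rate is
\begin{equation}
J=\int\frac{dE}{2\pi}U(E)=\frac{p_T}{2\pi\beta},
\end{equation}
which defines the thermal transmission $p_T$.

For explicit estimates we use the $s$-wave forms $C^{-2}=k\bar a[1+(s-1)^2]$ and $\tan\lambda=1-s$~\cite{ij,cbq}. Here $k=\sqrt{2mE}$, $m$ is the reduced mass, and $s$ is the scattering length in units of the mean scattering length $\bar a$. Up to a constant phase,
\begin{align}
r&=\frac{1-kb^*}{1+kb},\qquad p=\frac{4kb'}{1+2kb'+k^2|b|^2},\nonumber\\
b&=\frac{x[1+(s-1)^2]\bar a}{1+ix(s-1)}=|b|e^{i\alpha},\quad b'=\mathrm{Re}\,b .\label{eq:b}
\end{align}
The length $b'$ is minus the imaginary part of the scattering length under continuous light.

\subsection{The chopped trap}

Because $\gamma$ is the same for all levels, it multiplies the response function of $S$ by $\exp(-\frac12\int\gamma\,dt)$, integrated from entry to exit. Saturating light, $\gamma\to\infty$, leaves only those passages that begin and end in the same dark interval. If $\chi_j$ projects on the $j$th dark interval and $\chi=\sum_j\chi_j$, then
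\begin{equation}
c=\cS a,\qquad \cS=\sum_j\chi_jS\chi_j .
\end{equation}
Displaying the phase $\theta$, Eq.~\eqref{eq:r} gives $a=\sum_ne^{in\theta}(r\cS)^nu$, a sum over the number of recollisions. The absorbed probability is $\|a\|^2-\|\cS a\|^2$. Averaging over $\theta$ removes all interference between different $n$.

The part of the source that arrives in the light is absorbed at once, at the rate $J$. For the remainder we work with functions supported in the dark, and put $A=\chi r\cS$. On each passage a wave $v$ either escapes, returns in the dark as $Av$, or is absorbed. The absorbed part is the expectation value of
\begin{equation}\label{eq:ell}
\ell=1-\cS^\dagger p\,\cS-A^\dagger A .
\end{equation}
It counts both the complexes present when the light returns and the pairs reflected back into the light afterward. The total absorption operator is
\begin{equation}\label{eq:L}
L=\sum_{n\ge0}A^{\dagger n}\ell A^n,\qquad 0\le L\le1,
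\end{equation}
where the upper bound follows by telescoping $\ell\le1-A^\dagger A$.

For $M$ dark intervals, the mean loss per interval is $\Delta_M=\langle\Tr(L\chi U\chi)\rangle/M$. We write $\Delta(t)$ for a single interval of length $t$. In a long train with dark time $t_d$, bright time $t_b$, and duty cycle $\eta=t_b/(t_b+t_d)$, the loss coefficient is reduced by the factor
\begin{equation}\label{eq:ratio}
\frac{\mathcal K_\mathrm{chop}}{\mathcal K_\mathrm{cw}}=\eta+\frac{\Delta_M/J}{t_b+t_d}.
\end{equation}
The rate equations used to analyze experiments set $\Delta_M/J=\tau_c(1-e^{-t_d/\tau_c})$~\cite{gregory20,jk}. Thus $\Delta_M/J$ at long dark times is the lifetime $\tau_c$ that they report.

\section{Decay in the dark}

\subsection{The exact law}

Let it be dark for all $t<0$, and consider the source $e_\zeta(t)=e^{-i\zeta t}$ on that half line, with $\zeta=E+i\nu/2$ and $\nu>0$. Its squared norm is $1/\nu$. By causality it is an eigenfunction of $\cS$ and of $A$, with eigenvalues $S(\zeta)$ and $r(\zeta)S(\zeta)$. Write
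\begin{equation}
R=|S(\zeta)|^2,\qquad z=|r(\zeta)|^2,
\end{equation}
and denote Lorentzian smoothing by
\begin{equation}
f_\nu(E)=\int\frac{dE'}{2\pi}\frac{\nu f(E')}{|E'-\zeta|^2}.
\end{equation}
Then $(e_\zeta,p\,e_\zeta)=p_\nu/\nu$, and Eq.~\eqref{eq:L} is a geometric series:
\begin{align}
q(\zeta)\equiv(e_\zeta,Le_\zeta)&=\frac{1-(z+p_\nu)R}{\nu(1-zR)}\nonumber\\
&=\frac{(1-R)/\nu+R\,\tau_r(\zeta)}{1-zR}.\label{eq:q}
\end{align}
Here $\tau_r=(1-z-p_\nu)/\nu$. Since $r(\zeta)=r_\nu(E)$ by Poisson's formula, $\nu\tau_r$ is a variance, and
\begin{equation}\label{eq:taur}
\tau_r(\zeta)=\int\frac{dE'}{2\pi}\left|\frac{r(E')-r(\zeta)}{E'-\zeta}\right|^2\ge0 .
\end{equation}
In particular $1-z\ge p_\nu$. The first term in the second line of Eq.~\eqref{eq:q} is the population of the complex at $t=0$. The second term is the later return from long range.

Now take a dark interval $(-t,0)$ and a collision energy $E_0$. Up to a phase the source is $F_t(t')=e^{-iE_0(t+t')}$ on that interval. By causality the same $L$ applies to it. Since
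\begin{equation}
\int_0^\infty dt\,e^{i\zeta t}F_t=\frac{i\,e_\zeta}{\zeta-E_0},
\end{equation}
Parseval's theorem gives
\begin{equation}
\int_0^\infty dt\,e^{-\nu t}(F_t,LF_t)=\int\frac{dE}{2\pi}\frac{q(\zeta)}{|\zeta-E_0|^2}.
\end{equation}
It remains to integrate over $E_0$ with weight $U/2\pi$ and to average over the ensemble. Let $N(t)$ be the mean population a time $t$ after the light goes off. Define $\bar N(\nu)=\nu\int_0^\infty e^{-\nu t}N(t)\,dt$, and similarly $\bar\Delta$. Then
\begin{align}
\bar N(\nu)&=\frac1\nu\int_{-\infty}^\infty\frac{dE}{2\pi}\,U_\nu\,[1-(1-z)G(\nu,z)],\label{eq:lawN}\\
\bar\Delta(\nu)&=\frac1\nu\int_{-\infty}^\infty\frac{dE}{2\pi}\,U_\nu\,[1-p_\nu\,G(\nu,z)],\label{eq:lawD}
\end{align}
where
\begin{equation}
G(\nu,z)=\left\langle\frac{R}{1-zR}\right\rangle .
\end{equation}
These equations are the exact law. They hold for every $x$ and every $\rho k_BT$. The statistics of the complex enter only through $G$, which by (ii) depends on $E$ only through $z$.

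For the fixed delay, $G=1/(e^{\nu\tR}-z)$. For the GOE, imagine a constant barrier of transmission $w=1-z$ in front of $S$. The fluctuating part of the resulting scattering matrix is $wS/(1+\sqrt zS)$, with mean square $w^2G$. This mean square is the one-channel integral of Verbaarschot, Weidenm\"uller, and Zirnbauer~\cite{vwz}, at imaginary energy difference. Hence
\begin{align}
G={}&\frac18\int_0^\infty\!\!d\lambda_1\int_0^\infty\!\!d\lambda_2\int_0^1\!d\lambda\;
e^{-\nu\tR(\lambda_1+\lambda_2+2\lambda)/2}\nonumber\\
&\times\frac{\lambda(1-\lambda)|\lambda_1-\lambda_2|(1-w\lambda)\,(zY_1^2+2Y_2)}
{\prod_{i}(\lambda+\lambda_i)^2\sqrt{\lambda_i(1+\lambda_i)(1+w\lambda_i)}},\label{eq:vwz}\\
Y_1={}&\sum_i\frac{\lambda_i}{1+w\lambda_i}+\frac{2\lambda}{1-w\lambda},\nonumber\\
Y_2={}&\sum_i\frac{\lambda_i(1+\lambda_i)}{(1+w\lambda_i)^2}+\frac{2\lambda(1-\lambda)}{(1-w\lambda)^2},\nonumber
\end{align}
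with $i=1,2$.

Expanding Eq.~\eqref{eq:lawN} in powers of $z$ returns the law to the time domain:
\begin{equation}
N(t)=\int\frac{dE}{2\pi}U(E)\sum_{n\ge0}\int_0^t dt'\,\sigma_n(t')\,|\xi_n(t-t')|^2 .
\end{equation}
The short-range factor $\sigma_n$ has Laplace transform $\langle R^n-R^{n+1}\rangle/\nu$. The long-range factor $\xi_n$ is the result of applying $r^n$ to a wave $e^{-iEt}$ switched on at $t=0$.

\subsection{The algebraic limit}

Take $p\ll1$ and $\nu\sim p/\tR\ll k_BT$. Then $U_\nu\to U$, $1-z\to p$, and $1-R\to\nu\tau$. Equation~\eqref{eq:lawN} becomes $\bar N=\int(dE/2\pi)\,U\langle(\nu+p/\tau)^{-1}\rangle$, so that
\begin{equation}
\dot N(t)=\int\frac{dE}{2\pi}\,U\,\langle e^{-pt/\tau}\rangle .
\end{equation}
In the GOE, $\tR/\tau$ is chi-squared distributed with three degrees of freedom~\cite{gmb,bfb}. The average is therefore $(1+2pt/\tR)^{-3/2}$, and
\begin{equation}\label{eq:alg}
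N(t)=\rho\int_0^\infty\!dE\,e^{-\beta E}\left[1-\Big(1+\frac{2pt}{\tR}\Big)^{-1/2}\right].
\end{equation}
Equation~\eqref{eq:cbq} reappears here, with the threshold-corrected mean width $p/\tR$. It is the fraction of the equilibrium population that is still missing at time $t$. Its slow tail delays the approach to equilibrium and leaves the equilibrium itself unchanged.

\subsection{Fluctuations lower the population}

The function $S$ is a product of factors, one for each zero $E_n+i\Gamma_n/2$, possibly times a pure delay. Each zero adds $2\pi$ to $\int\tau\,dE$. To $-\int\ln R\,dE$ it adds
\begin{equation}
\int dE\,\ln\frac{4(E-E_n)^2+(\nu+\Gamma_n)^2}{4(E-E_n)^2+(\nu-\Gamma_n)^2}=2\pi\min(\nu,\Gamma_n).
\end{equation}
A pure delay $\tau_0$ adds $\tau_0$ to $\tau$ and $\nu\tau_0$ to $-\ln R$. By (ii), therefore,
\begin{equation}\label{eq:fano}
\langle1-R\rangle\le\langle-\ln R\rangle\le\nu\tR .
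\end{equation}
This is a sum rule of the Bode-Fano type~\cite{fano}. Related limits are known for broadband absorbers~\cite{absorb}.

Put $y=-\ln R$. The function $R/(1-zR)=1/(e^y-z)$ is decreasing and strictly convex in $y$. Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
G(\nu,z)\ge\frac1{e^{\nu\tR}-z},
\end{equation}
with equality for the fixed delay and strict inequality for the GOE. Both $\bar N$ and $\bar\Delta$ decrease with $G$. Thus, for every $\nu$, $x$, threshold, and temperature, \emph{equally spaced levels maximize $\bar N$ and $\bar\Delta$ at fixed $\rho$}. Porter-Thomas fluctuations reduce both.

\subsection{Long times}

The inequalities $U_\nu\le p_\nu\le1-z$ and Eq.~\eqref{eq:fano} bound the integrand of Eq.~\eqref{eq:lawN}, with its factor $1/\nu$, by $\tR/2\pi$. The integrand is also $O(E^{-2})$ at large $|E|$, uniformly in $\nu$. We may therefore let $\nu\to0$ under the integral. For $E>0$, $1-zR\to p$. For $E<0$, $1-zR\simeq\nu(\tau+\tau_\ell)$, where $\tau_\ell=d\arg r/dE$. The result is
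\begin{align}
\bar N(0^+)&=\rho k_BT+N_b,\label{eq:long}\\
N_b&=\int_{-\infty}^0\frac{dE}{2\pi}\left\langle\frac{\tau}{\tau+\tau_\ell}\right\rangle\int_0^\infty\frac{dE'}{2\pi}\frac{U(E')}{(E'-E)^2}.\nonumber
\end{align}
The first term is the equilibrium population, familiar from the theory of time delays~\cite{smith}. The second consists of complexes that the sudden switching places in bound states below threshold. These never dissociate, so no rescaling of widths can describe them.

\section{A ceiling on the loss}

The preceding results concern averages over the dark time. We now bound the loss at each dark time separately.

For a function $f(E)$, consider the block of the convolution operator $f$ that connects times before $0$ to times after $t_0$. We denote its trace norm, the sum of its singular values, by $\cH_f(t_0)$. We will use one elementary fact. If $\Tr Z=0$, the positive and negative parts of $Z+Z^\dagger$ have equal traces, each at most the trace norm $\|Z\|_1$.

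\subsection{One dark interval}

Let $L$ again refer to the dark half line $t<0$. Let $\Pi$ project on $t>-t_d$ and put $\bar\Pi=1-\Pi$, so that $\Delta(t_d)=\langle\Tr(L\,\Pi U\Pi)\rangle$. Decompose
\begin{equation}
U=\Pi U\Pi+\bar\Pi U\bar\Pi+(\Pi U\bar\Pi+\bar\Pi U\Pi).
\end{equation}
The second term is positive. The negative part $O\ge0$ of the last term has trace $\cH_U(0)$. Hence $\Pi U\Pi\le U+O$.

Multiply this inequality on both sides by the function $v$ that equals $e^{\nu t/2}$ for $t<0$ and vanishes otherwise. Since $vUv=\int(dE/2\pi)\,U\,|e_\zeta)(e_\zeta|$ and $0\le L\le1$,
\begin{equation}
\Tr(L\,v\Pi U\Pi v)\le\int\frac{dE}{2\pi}\,U(E)\,q(\zeta)+\cH_U(0).
\end{equation}
Equations~\eqref{eq:q} and \eqref{eq:fano} give $\langle q\rangle\le(\tR+\tau_r)/(1-z)$. As $\nu\to0$, $v\to1$ on the dark interval and $1-z\to p$. The factor $p$ cancels against that in $U$, leaving
\begin{align}
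\Delta(t_d)&\le\rho k_BT+\Lambda+\cH_U(0),\label{eq:one}\\
\Lambda&=\int_0^\infty\frac{dE}{2\pi}\,e^{-\beta E}\,\tau_r(E).\nonumber
\end{align}
The passage to the limit is checked for Eq.~\eqref{eq:b} below.

The right side of Eq.~\eqref{eq:one} contains neither $t_d$ nor the widths. Its last two terms depend only on $r$ and the temperature. Since $\Delta\ge N$, Eq.~\eqref{eq:long} shows that the coefficient of $\rho k_BT$ cannot be lowered for any ensemble.

\subsection{Many dark intervals}

The long-range potential can carry amplitude across a bright interval, so the dark intervals of a train are not quite independent. Split $\chi r\chi=r_d+r_o$ and $\chi p\chi=p_d+p_o+p_o^\dagger$. The subscript $d$ marks blocks within one interval, and $o$ marks blocks leading to later intervals. If the intervals are at least $t_b$ apart,
\begin{equation}
\|r_o\|_1\le M\cH_r(t_b),\qquad\|p_o\|_1\le M\cH_p(t_b).
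\end{equation}

Let $L_d$ be the direct sum of the operators $L$ for the isolated intervals, and put $X=1-L_d$. By Eqs.~\eqref{eq:ell} and \eqref{eq:L}, $0\le X\le1$ and $X=\cS^\dagger(p_d+r_d^\dagger Xr_d)\cS$. For the train, with $A=(r_d+r_o)\cS$, it follows that
\begin{align}
\ell-(L_d-A^\dagger L_dA)&=X-\cS^\dagger p\,\cS-A^\dagger XA\nonumber\\
&\le\cS^\dagger(Z+Z^\dagger)\cS,
\end{align}
where $Z=-p_o-r_d^\dagger Xr_o$. The inequality drops the negative term $-\cS^\dagger r_o^\dagger Xr_o\cS$. Inserting this in Eq.~\eqref{eq:L}, the terms in $L_d$ telescope:
\begin{align}
\Tr(L\chi U\chi)&\le\Tr(L_d\chi U\chi)+\Tr[(Z+Z^\dagger)B],\\
B&=\sum_n\cS A^n\chi U\chi A^{\dagger n}\cS^\dagger .\nonumber
\end{align}
Now $\chi U\chi\le\chi(1-rr^\dagger)\chi\le1-AA^\dagger$, so a second telescoping gives $0\le B\le1$. The operator $Z$ has no diagonal blocks and is traceless. The last trace is therefore at most $\|Z\|_1$, and
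\begin{equation}\label{eq:many}
\Delta_M\le\Delta(t_d)+\cH_p(t_b)+\cH_r(t_b)
\end{equation}
for every $M$.

\subsection{Explicit constants}

We now evaluate the threshold terms for Eq.~\eqref{eq:b}, writing $k_T=\sqrt{2mk_BT}$.

Subtracting two values of $r$ gives
\begin{equation}
\left|\frac{r(E')-r(E)}{E'-E}\right|=\frac{4mb'}{|k+k'|\,|1+kb|\,|1+k'b|}.
\end{equation}
In Eq.~\eqref{eq:taur}, use $k'/(k+k')^2\le1/4k$ above threshold. Below threshold, where $k'=i\kappa$, use $\kappa/(k^2+\kappa^2)\le1/2k$. The remaining integrals are
\begin{equation}
\int_0^\infty\!\frac{b'\,dk'}{|1+k'b|^2}=\alpha\cot\alpha,\quad
\int_0^\infty\!\frac{b'\,d\kappa}{|1+i\kappa b|^2}=\alpha+\frac\pi2 .
\end{equation}
They give
\begin{equation}\label{eq:taubound}
\frac{\tau_r(E)}{p(E)}\le\frac{\alpha\cot\alpha+2\alpha+\pi}{4\pi E}\le\frac1{2E},
\end{equation}
because the numerator increases on $|\alpha|<\pi/2$. With $p\le4kb'$, we find $\Lambda\le k_Tb'/\sqrt\pi$.

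At complex energy, let $k_\zeta=\sqrt{2m\zeta}$. Then $1-z=4b'\,\mathrm{Re}\,k_\zeta/|1+k_\zeta b|^2$, with $\mathrm{Re}\,k_\zeta\ge k$ and $|k_\zeta+k'|\ge|k+k'|$. Hence Eq.~\eqref{eq:taubound} also bounds $\tau_r(\zeta)/(1-z)$, and $p/(1-z)$ stays bounded as $\nu\to0$. This justifies the limit taken in Eq.~\eqref{eq:one}.

For the trace norms we write each kernel as a superposition of decaying exponentials, a standard device~\cite{peller}. Rotate the Fourier integral onto the ray $E=ye^{-i\varphi}$. Each $e^{-iEt}$ then contributes a block of rank one, with trace norm $e^{-yt_0\sin\varphi}/(2y\sin\varphi)$. For $\varphi\le\pi/2$ the denominator of $p$ has real part at least one, so no pole is crossed and $|p|\le4b'\sqrt{2my}$. Integrating over $y$ with measure $dy/2\pi$,
\begin{align}
\cH_U(0)&\le\frac{k_Tb'}{\sqrt{\pi\cos\varphi}\,\sin\varphi}\le0.91\,k_Tb',\label{eq:HU}\\
\cH_p(t_b)&\le b'\sqrt{2m/\pi t_b},
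\end{align}
where we chose $\cos\varphi=1/\sqrt3$ in the first line and $\varphi=\pi/2$ in the second.

For $r$, fold both halves of the real axis onto the ray with $\varphi=\pi/2+\alpha_+$, where $\alpha_+=\max(\alpha,0)$. The pole $k=-1/b$ is not crossed, since $2\alpha<\varphi$. The discontinuity across the ray is
\begin{equation}
|r(k)-r(-k)|=\frac{4b'|k|}{|1-k^2b^2|}\le\frac{4b'\sqrt{2my}}{\cos\alpha_+}.
\end{equation}
As $\sin\varphi=\cos\alpha_+$, we obtain $\cH_r(t_b)\le b'\sqrt{2m/\pi t_b}\,\sec^{5/2}\alpha_+$.

Collecting terms and restoring $\hbar$, the ceiling is $\Delta_M\le\Delta_\mathrm{max}$, with
\begin{multline}\label{eq:ceiling}
\Delta_\mathrm{max}=\rho k_BT+1.48\,k_Tb'\\
+k_Tb'\,(1+\sec^{5/2}\alpha_+)\sqrt{\frac{\hbar}{\pi k_BTt_b}} .
\end{multline}
For $s\ge1$, $\alpha_+=0$. The second line is absent for an isolated interval.

To convert the ceiling into a time we need $J=p_Tk_BT/h$. Applying Jensen's inequality to the denominator of $p$, with weight $ke^{-\beta E}$, gives
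\begin{equation}\label{eq:pT}
\frac{2\sqrt\pi\,k_Tb'}{1+\frac4{\sqrt\pi}k_Tb'+\frac32k_T^2|b|^2}\le p_T\le2\sqrt\pi\,k_Tb' .
\end{equation}
The apparent lifetime $\Delta_M/J$ is thus at most $\tR/p_T$ plus threshold terms. In the Wigner regime, with long bright intervals, these amount to at most $2.7\,\hbar/k_BT$.

\section{Application to experimental systems}

Table~\ref{tab} evaluates Eqs.~\eqref{eq:ceiling} and \eqref{eq:pT} for the two species studied in Ref.~\cite{cbq}.

\begin{table}[b]
\caption{Ceiling on the apparent lifetime. The RbCs entry is for an isolated dark interval. The NaRb entries use $t_b=0.33$~ms.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $x$ & $s$ & $\rho k_BT$ & $k_Tb'$ & $p_T\ge$ & $\Delta_\mathrm{max}/J\le$\\
\hline
RbCs & 0.26 & 1.2 & 10.5 & 0.100 & 0.285 & 0.90 ms\\
NaRb & 0.5 & 5 & 0.198 & 0.339 & 0.457 & 0.17 ms\\
NaRb & 1 & 1 & 0.198 & 0.200 & 0.468 & 0.12 ms
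\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{RbCs + RbCs}

We use $T=2~\mu$K, $\bar a=233\,a_0$, $\tR=0.253$~ms~\cite{dos}, and the values of $x$ and $s$ adopted in Ref.~\cite{cbq}. The threshold terms are less than $2\%$ of $\rho k_BT$, so the ceiling is nearly attained at long dark times. The measured lifetime, $0.53(6)$~ms~\cite{gregory20}, lies below it.

\subsection{NaRb + NaRb}

Here $T=500$~nK, $\bar a=354\,a_0$, and $\tR=19~\mu$s~\cite{gersema,jk}. We take the fitted values $x=0.5$ and $s=5$ used in Ref.~\cite{cbq}. Since the threshold forms are marginal at so large an $s$, we also list the universal case $x=1$, $s=1$.

The experiment chopped the trap at 1~kHz with $\eta=0.33$, and found no reduction in loss~\cite{gersema}. For either set of parameters, Eq.~\eqref{eq:ratio} requires
\begin{equation}
\mathcal K_\mathrm{chop}/\mathcal K_\mathrm{cw}\le0.50 .
\end{equation}
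A rate-equation lifetime of 1~ms, about the experimental lower limit, corresponds at this dark time to $\Delta_M/J=0.49$~ms. This is three times the larger ceiling. Reaching it would take a density of states more than eight times the calculated one, however the widths are distributed.

Reference~\cite{cbq} reached millisecond decays by allowing $x=10$ or $20$ for the decay, while keeping $x=0.5$ for formation. In Eq.~\eqref{eq:model} the same $p$ governs both. By Eq.~\eqref{eq:pT}, $x=10$ gives $p_T<0.076$, which would also cut the loss under continuous light at least sixfold.

The ceiling is not restrictive in every experiment. For bosonic NaK chopped at 5~kHz~\cite{gersema}, the dark time is at most about $6\hbar/k_BT$, and the threshold terms use up the margin.

\section{Varying the phase}\label{sec:phase}

A real molecule has one spectrum and one phase $\theta$, which continuous-light data do not reveal. Its population is still known exactly: in the first term of Eq.~\eqref{eq:q}, replace $1-zR$ by $|1-r(\zeta)S(\zeta)|^2$. A level close to threshold can then lift the loss above the mean, but only for a limited fraction of the ensemble.

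To see this, note that at fixed $\theta$ the absorption is a quadratic form $L_\theta\ge0$ of the whole source, with phase average at most one. The new feature is interference between the source in a dark interval and the source at later bright times. Let $Z'$ be the sum of the blocks of $U$ that connect them, so that $\Tr Z'=0$ and $\|Z'\|_1\le M\cH_U(0)$. The loss beyond that of the bright intervals is $\Tr[L_\theta(\chi U\chi+Z'+Z'^\dagger)]$. Replacing $Z'+Z'^\dagger$ by its positive part gives a nonnegative upper bound, with mean at most $M[\Delta_\mathrm{max}+\cH_U(0)]$. By Markov's inequality and Eq.~\eqref{eq:HU}, the fraction of the ensemble that shows no suppression is at most
\begin{equation}
\frac{\Delta_\mathrm{max}+0.91\,k_Tb'}{Jt_d}.
\end{equation}
For NaRb at 1~kHz this is below $0.35$. We therefore cannot exclude that NaRb is an exceptional member of its ensemble. A tenfold longer dark time would reduce the fraction to $0.035$.

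The phases found in Ref.~\cite{jk} do not conflict with these results, because the loss is defined differently there. It is taken to be $1-|S_{00}|^2$, where $S_{00}$ is the strictly elastic amplitude, so pairs scattered into modulation sidebands count as lost. For slow chopping, $S_{00}$ is the time average of the bright and dark amplitudes. These have squared moduli $1-p$ and $1$, and their difference has modulus $p/|1-rS|$. Hence
\begin{equation}
\frac{1-|S_{00}|^2}{p}\to\eta+\eta(1-\eta)\frac{p}{|1-rS|^2}.
\end{equation}
The second term involves no absorption and no lifetime. It masks the suppression completely when $p/|1-rS|^2\ge1/\eta$. That is possible for NaRb, where the left side reaches about $1/k_T\bar a=5$. Reference~\cite{jk} notes that counting the sidebands as survivors restores the usual slow-chopping limit. At 1~kHz they are only 48~nK apart, and whether they leave a given trap is a separate experimental question. Our ceiling concerns absorption.

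\section{Conclusions}

We have solved the single-channel statistical model with its threshold and with switched light. Equations~\eqref{eq:lawN}, \eqref{eq:lawD}, and \eqref{eq:vwz} replace the weak-coupling law~\eqref{eq:cbq} at all couplings and temperatures, including the sparse spectra of the lighter molecules. They confirm that the relaxation is nonexponential, and they predict that switching off the light leaves some complexes permanently bound.

The slow relaxation does not increase the loss that a chopped trap measures. Fluctuating widths give a smaller time-averaged signal than equally spaced levels, and no distribution of widths can carry the mean loss past Eq.~\eqref{eq:ceiling}. We have not resolved the NaRb puzzle, but its possible solutions are now fewer. They are a much larger density of states, an exceptional spectrum near threshold, or physics outside the model, such as light-independent loss, loss by heating, or long-range states that the light barely reaches~\cite{ckh}. Measurements with longer dark times would test the second possibility directly.

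\end{document}
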